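\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\bf Quantum doubles of $\al$-induced systems\\
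without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quantum doubles of the systems which $\al$-induction
produces from an exact algebra in a braided tensor category. The
category need not be finite or semisimple or have projective objects,
the braiding may be degenerate, and the algebra may be non-commutative.
We identify the full induced system and its quantum double. In the
quantum double of a chiral system we prove that the ambichiral system
and an orbifold of the original category are each other's centralizers.
For a commutative algebra it follows that the Schauenburg functor is an
equivalence exactly when the transparent part of the algebra is trivial.
This confirms an expectation of Creutzig and Lentner. We also show that
the original category is finite as soon as the ambichiral system is.
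\end{abstract}

\section{Introduction}

A finite system of endomorphisms of a factor has a quantum double, which
can be read off from the subfactor of Longo and Rehren \cite{LR}. Izumi
\cite{I} described its sectors by half-braidings, and M\"uger \cite{Mu}
identified it with the Drinfeld center $\cZ$ of the underlying tensor
category. B\"ockenhauer, Evans and Kawahigashi \cite{BEK} considered the
systems obtained by $\al$-induction from a finite braided system $\cC$
and a subfactor, that is, an algebra $A$ in $\cC$. These are the two
chiral systems $\cT^\pm$, the full induced system $\cT^\al$ which they
generate, and the ambichiral system $\cT^0=\cT^+\cap\cT^-$. For a
non-degenerate braiding they proved
\begin{equation}\label{old}
\cZ(\cT^\al)\simeq\cC\boxtimes\cC^\rev,\qquad
\cZ(\cT^+)\simeq\cC\boxtimes(\cT^0)^\rev .
\end{equation}
For degenerate braidings they computed intertwiner spaces and found, in
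several examples, an orbifold of the second product.

These results have since been recast and extended. Ostrik \cite{O}
formulated $\al$-induction for module categories, and Schauenburg
\cite{S} determined the centers of categories of bimodules and of modules
over a commutative algebra. For commutative $A$ the chiral system is the
module category $\cC_A$, and the ambichiral system is the category
$\cC_A^\loc$ of local modules. The second formula in (\ref{old}) then
appears in \cite[Cor.\ 3.30]{DMNO}, with a degenerate version in
\cite[Cor.\ 4.6]{DNO} and a non-semisimple version in \cite{LW}. Relative
Drinfeld commutants were computed in \cite{K}. Shimizu and Yadav
\cite{SY1} recently treated commutative simple algebras in all braided
\emph{finite} tensor categories. In this line of work one constructs a
subcategory of the quantum double and then counts dimensions to see that
nothing is missing.

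No such count is available for infinite systems, which occur for
subfactors of infinite depth and for many logarithmic conformal field
theories. For commutative $A$ the problem is whether the so-called
Schauenburg functor, from $\cC$ to the centralizer of $\cC_A^\loc$ in
$\cZ(\cC_A)$, is an equivalence. Creutzig, Lentner and Rupert \cite{CLR}
showed that it is fully faithful if $\cC$ is non-degenerate and $\cC_A$
is rigid (see also \cite{CMSY}). They obtained an equivalence for finite
$\cC$ and in certain infinite situations. The strongest result we know
for infinite $\cC$ is due to Creutzig and Lentner \cite{CL}. It gives an
equivalence under the further hypothesis that, for each simple $A$-module
$N$, the free module on $N$ is isomorphic to the module coinduced from
$N$ to that centralizer. They verify this hypothesis for affine
$\mathfrak{sl}_2$ from the fusion rules, and they suspect that it is
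superfluous in mildly infinite cases.

Here we solve the problem for every braided tensor category $\cC$ and
every indecomposable exact algebra $A$, commutative or not. The answer
involves the largest subobject $B\subset A$ which is both transparent in
$\cC$ and central in $A$. We construct a braided tensor category $\hC$
and a braided tensor functor $\eta:\cC\to\hC$ such that each object of
$\hC$ is a quotient of some $\eta(X)$ and
\[ \Hom(\eta(X),\eta(Y))\cong\Hom(X,Y\ot B). \]
Thus $\hC\simeq\cC$ if $B=\one$, and in particular if the braiding is
non-degenerate. More generally $\hC$ is the orbifold $\cC_B$ whenever $B$
is simple, which holds if the M\"uger center of $\cC$ is finite or
super-Tannakian.

We prove that $\cT^\al$ consists exactly of the $A$-$A$ bimodules on
which $B$ acts centrally, and that $\cZ(\cT^\al)\simeq\cZ(\hC)$
(Theorem \ref{full}). Our main result is that \emph{$\hC$ and
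$(\cT^0)^\rev$ are each other's centralizers in $\cZ(\cT^+)$}
(Theorem \ref{chiral}). For finite non-degenerate systems these
statements give (\ref{old}). For infinite systems the product formulae
are false, and the statement about centralizers takes their place. It
follows that the Schauenburg functor is an equivalence if and only if
$B=\one$, and that non-degeneracy passes from $\cC$ to $\cT^0$. We also
find that $\cT^+$ is always generated over $\cT^0$ by a single object, so
that $\cC$ is finite if and only if $\cT^0$ is (Theorem \ref{finite}). We
do not know whether $B$ is simple in all cases; the three theorems do not
depend on this.

In place of the dimension count we use a duality between systems of
endofunctors of $\cC_A$. It is a counterpart, for infinite categories, of
the duality between injective and surjective tensor functors in
\cite{EO}; see also the Galois correspondences in \cite{DMNO,SY2}. Its
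first step was suggested by the Kreimer--Takeuchi theorem on Hopf--Galois
extensions \cite{KT}, and is related to the comparison of adjoint
functors in \cite{CL}.

Section \ref{prelim} fixes our assumption and introduces the induced
systems and their commutants. The duality is proved in Section
\ref{dual}. We apply it to full induced systems in Section \ref{secfull}
and to chiral systems in Section \ref{secchiral}. Section \ref{ex}
contains examples.

\section{Preliminaries}\label{prelim}

\subsection{Exact algebras and $\al$-induction}

We work over an algebraically closed field $k$, and all functors are
$k$-linear. A \emph{tensor category} is a locally finite abelian rigid
monoidal category with bilinear product and $\End(\one)=k$
\cite[Def.\ 4.1.1]{EGNO}. Its product is exact in both variables. For
$V\neq0$ the evaluations $V^*\ot V\to\one$ and $V\ot{}^*V\to\one$ are
epimorphisms, and the coevaluations are monomorphisms. Tensor functors
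are exact. Tensor subcategories are full and closed under subquotients,
finite sums, products and duals. We suppress associators.

Objects of a center $\cZ(\cD)$ are pairs $(W,\sigma)$ with half-braidings
$\sigma_F:F\ot W\to W\ot F$, and $\sigma_{W'}$ is the braiding from
$W'\ot W$ to $W\ot W'$. The \emph{centralizer} of a class of objects in a
braided category consists of the objects having trivial double braiding
with all of them. The centralizer $\cZ_2(\cC)$ of $\cC$ itself is the
M\"uger center, and its objects are called \emph{transparent}. We call
$\cC$ \emph{non-degenerate} if they are all multiples of $\one$.

Two elementary facts will be used repeatedly. First, natural
transformations between exact functors which agree on an object agree on
its subquotients. Second, suppose that each object of an abelian category
is a quotient of an object of a given full subcategory. Then a natural
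transformation between the restrictions of two right exact functors
extends uniquely to the whole category, by passing to cokernels.

\begin{assumption}\label{assump}
Let $\cC$ be a braided tensor category with braiding $c$, and let
$A\neq0$ be an algebra in $\cC$ with multiplication $\mu$. We assume that
$\ot_A:\cC_A\times{}_A\cC\to\cC$ is exact in both variables, and that
every bimodule endomorphism of $A$ is a scalar.
\end{assumption}

This holds for every indecomposable separable algebra, hence for the
Q-system of a subfactor of finite index. It holds for the indecomposable
exact algebras of \cite{EO} when $\cC$ is finite. It also holds if $A$ is
commutative, $\Hom(\one,A)=k$ and $\cC_A$ is rigid, which is the setting
of \cite{CLR,CL}.

We put $\cM=\cC_A$ and write $\rho_N:N\ot A\to N$ for the action on
$N\in\cM$. We also need the left module $L={}^*A$ and the bimodule map
\[ u=(1\ot\mu)(\mathrm{coev}\ot1):A\to L\ot A . \]
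It is a monomorphism, since the dual of the unit of $A$ splits it in
$\cC$.

\begin{lemma}\label{exact}
\begin{enumerate}
\item Every $N\in\cM$ embeds into a free module $X\ot A$.
\item The $A$-$A$ bimodules form a tensor category.
\item Let $G:\cC\to\cD$ be a tensor functor and $K\subset G(A)$ a left
ideal. Then $N\mapsto G(N)\ot_{G(A)}(G(A)/K)$ is exact on $\cM$.
\end{enumerate}
\end{lemma}

\begin{proof}
For 1, apply $N\ot_A-$ to $u$.

The internal Hom $[N,N']=(N\ot_A{}^*N')^*$ is exact in $N'$. Put
$N^\vee=[N,A]$. The composition map $N'\ot_AN^\vee\to[N,N']$ is invertible
for free $N'$, hence for all $N'$. Thus $N$ is dualizable: there are maps
$\one\to N\ot_AN^\vee$ and $N^\vee\ot N\to A$ obeying the zigzag
identities. The same holds for left modules. For a bimodule these duals
are its two duals with respect to $\ot_A$, which gives 2.

The duality maps are preserved by $G$. Hence $G(N)\ot_{G(A)}-$ is right
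adjoint to $G(N^\vee)\ot-$, and $G(N)\ot_{G(A)}K\to G(N)$ is a
monomorphism for every $N$. Now 3 follows by applying the snake lemma to
these maps for the three terms of a short exact sequence.
\end{proof}

Let $\cT$ be the category of right exact $\cC$-module endofunctors $F$ of
$\cM$. We denote their module structures by
\[ t^F_X:F(X\ot N)\to X\ot F(N), \]
and we write their product, which is composition, as juxtaposition. We
have $F\cong-\ot_AF(A)$, and $F\mapsto F(A)$ identifies $\cT$ with the
category of bimodules, the order of products being reversed. So $\cT$ is
a tensor category, every $F\in\cT$ is exact, and kernels and cokernels
are computed objectwise. Subobjects and morphisms are determined by their
values at $A$.

Following \cite{O}, we define $\al^\pm(X)\in\cT$ as the functor $X\ot-$
with
\[ t^{\al^+(X)}_Y=c_{X,Y}\ot1,\qquad t^{\al^-(X)}_Y=c_{Y,X}^{-1}\ot1 . \]
Then $\al^\pm:\cC\to\cT$ are tensor functors. For either sign, $t^F_X$ is
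an isomorphism $F\al^\pm(X)\to\al^\pm(X)F$ in $\cT$, because $t^F$ is
natural with respect to $c$. The \emph{chiral system} $\cT^\pm$ consists
of the subquotients of the objects $\al^\pm(X)$. The \emph{full induced
system} $\cT^\al$ consists of the subquotients of the objects
$\al^+(X)\al^-(Y)$. The \emph{ambichiral system} is
$\cT^0=\cT^+\cap\cT^-$. All four are tensor subcategories of $\cT$.

Let $B^+\subset A$ be the largest subobject such that $\mu c_{A,A}=\mu$
on $B^+\ot A$. This is one of the two centers of $A$ studied in
\cite{O,FFRS1}. Let $B$ be the largest transparent subobject of $B^+$. It
is a commutative subalgebra of $A$, and $\Hom(\one,B)=k$.

A morphism $g:\al^+(X)\to\one$ in $\cT$ has $g_A=\mu(f\ot1)$ for a unique
$f:X\to A$. The map $\mu(f\ot1)$ is left $A$-linear exactly when $f$
lands in $B^+$. Naturality with respect to $\rho_N$ then determines
$g_N$, and we obtain
\begin{equation}\label{homal}
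\Hom_\cT(\al^+(X),\one)\cong\Hom(X,B^+),\qquad
g_N=\rho_N(1\ot f)c_{X,N}.
\end{equation}

\subsection{Half-braidings, commutants and $\eta$-extensions}

Let $\cS$ be a tensor subcategory with $\cT^-\subset\cS\subset\cT$.

\begin{definition}
A \emph{half-braiding} with respect to $\cS$ on a right exact endofunctor
$W$ of $\cM$ is a family of natural isomorphisms $s_F:FW\to WF$, natural
in $F\in\cS$, such that $s_{FF'}=(s_FF')(Fs_{F'})$. The \emph{commutant}
$\cS'$ is the category of such pairs $(W,s)$. Its morphisms are the
natural transformations commuting with the half-braidings, and its
product is composition.
\end{definition}

In other words, $\cS'$ is the category of right exact $\cS$-module
endofunctors of $\cM$. Putting $t^W_Y=s_{\al^-(Y)}^{-1}$ gives a faithful
monoidal functor $\cS'\to\cT$. Kernels and cokernels inherit
half-braidings, since all functors involved are exact. The duals of $W$
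in $\cT$ are its adjoint functors, and adjoints of module functors over a
rigid category are again module functors \cite[Sect.\ 2]{DSPS}. Hence
$\cS'$ is a tensor category.

For $X\in\cC$ we define the \emph{$\eta$-extension} $\eta(X)\in\cS'$ as
the functor $X\ot-$ with half-braiding $s_F=t^F_X$. Then
$\eta:\cC\to\cS'$ is a tensor functor, and $\eta(X)$ lies over
$\al^+(X)\in\cT$.

\section{Commutants of induced systems}\label{dual}

Throughout this section $\cP$ is a class of objects of $\cT$ which
contains all $\al^-(Y)$ and is closed, up to isomorphism, under products
and duals. We let $\cS$ consist of the subquotients of finite sums of
objects of $\cP$. Quotients of such sums are called
\emph{$\cP$-generated}. Later $\cP$ will consist of the $\al^-(Y)$ or of
the $\al^+(X)\al^-(Y)$, so that $\cS=\cT^-$ or $\cS=\cT^\al$. In these
two cases every $\cP$-generated object is a quotient of a single object
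of $\cP$.

For a general tensor functor, subobjects of objects in the image need not
be quotients of such objects. Restriction from $SL_2$ to a Borel subgroup
is an example. We first show that this does not happen for $\eta$.

\begin{proposition}\label{key}
Every subquotient of an object $\eta(X)$ in $\cS'$ is a quotient of some
$\eta(Y)$.
\end{proposition}

\begin{proof}
Let $K\subset\eta(A)$ be the largest subobject such that $\mu$ vanishes
on $K(A)\subset A\ot A$. By associativity $K$ is a left ideal of the
algebra $\eta(A)$, and $S=\eta(A)/K$ is non-zero. For $N\in\cM$ put
\[ S_N=\eta(N)\ot_{\eta(A)}S . \]
This is a quotient of $\eta(N)$, and it is exact in $N$ by Lemma
\ref{exact}. Again by associativity, $\rho_N:\eta(N)(A)\to N$ descends to
a morphism $r_N:S_N(A)\to N$, natural in $N$. We have $S_A=S$,
$S_{X\ot A}=\eta(X)S$ and $r_{X\ot A}=1_X\ot r_A$.

For $V\in\cS'$ and a morphism $r:V(A)\to N$ in $\cM$, call $(V,r)$
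\emph{separating} if $rf_A=0$ implies $f=0$ for every morphism
$f:V'\to V$ in $\cS'$. The pair $(S,r_A)$ is separating by the maximality
of $K$. If $(V,r)$ is separating, then so is $(WV,W(r))$ for any
$W\in\cS'$. Indeed, if $f:V'\to WV$ satisfies $W(r)f_A=0$, then its mate
$f':W^*V'\to V$ satisfies $rf'_A=0$, so that $f'=0$. In particular
$(S_N,r_N)$ is separating for free $N$. An arbitrary $N$ embeds into a
free module $N_0$, and then $S_N$ embeds into $S_{N_0}$. So $(S_N,r_N)$
is separating for all $N$.

Now let $W\subset\eta(X)$ be a subobject with quotient $W''$. Put
$N=W(A)\subset X\ot A$ and $N''=W''(A)$, and consider the epimorphisms
\[ q_1:\eta(X)S\to W''S,\qquad q_2:\eta(X)S=S_{X\ot A}\to S_{N''} . \]
Their kernels are $WS$ and $S_N$. By naturality, $W''(r_A)\,(q_1)_A$ and
$r_{N''}\,(q_2)_A$ are both equal to $1_X\ot r_A$ followed by the
projection $X\ot A\to N''$. Both $(W''S,W''(r_A))$ and
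$(S_{N''},r_{N''})$ are separating. Hence a subobject of $\eta(X)S$ is
annihilated by $q_1$ if and only if it is annihilated by $q_2$. Therefore
$WS=S_N$, which is a quotient of $\eta(N)$.

Finally we apply this conclusion to the subobject
$WS^*\subset\eta(X\ot A^*)$. It shows that $WS^*S$ is a quotient of some
$\eta(Y)$, and evaluation maps $WS^*S$ onto $W$.
\end{proof}

Next we introduce a functor of two variables which connects $\cS$ with
$\cS'$. For $E,N\in\cM$ put
\[ X_E=E\ot_AL\in\cC,\qquad R_N(E)=X_E\ot N\in\cM . \]
Then $R_N\in\cT$. For $F\in\cT$ the maps $t^F_{X_E}$ form an isomorphism
$FR_N\to R_{F(N)}$ in $\cT$. Let $\Pi_N\subset R_N$ be the largest
$\cP$-generated subobject. It belongs to $\cS$ and is functorial in $N$.
Since $u$ embeds $\one\in\cP$ into $R_A$, we have $\Pi_A\neq0$.
Exchanging the variables, we put
\[ p_E(N)=\Pi_N(E)\subset X_E\ot N . \]

\begin{lemma}\label{Pi}
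For $F\in\cS$ the isomorphism $FR_N\to R_{F(N)}$ restricts to an
isomorphism $\vartheta_{F,N}:F\Pi_N\to\Pi_{F(N)}$. Each $p_E$ is exact,
and with the half-braiding given by $\vartheta$ it is a subobject of
$\eta(X_E)$ in $\cS'$.
\end{lemma}

\begin{proof}
First let $F\in\cP$. Then $F\Pi_N$ is $\cP$-generated. Any morphism
$F'\to FR_N$ with $F'\in\cP$ lands in $F\Pi_N$, because its mate
$F^*F'\to R_N$ lands in $\Pi_N$. So $F\Pi_N$ is the largest
$\cP$-generated subobject of $FR_N$, and the first claim holds for $F$.

Taking $F=\al^-(Y)$, we see that $p_E$ is a $\cC$-module subfunctor of
$\al^+(X_E)$. Hence $p_E(A)$ is a sub-bimodule of $\al^+(X_E)(A)$. It
defines a subobject $p'\subset\al^+(X_E)$ in $\cT$ which agrees with
$p_E$ on free modules. Given $N$, choose an epimorphism $N_1\to N$ and a
monomorphism $N\to N_0$ with $N_0,N_1$ free. Then $p'(N)$ is the image of
$p'(N_1)=p_E(N_1)$, so $p'(N)\subset p_E(N)$. On the other hand $p_E(N)$
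is mapped into $p_E(N_0)=p'(N_0)$. The preimage of $p'(N_0)$ in
$X_E\ot N$ is $p'(N)$, because $\al^+(X_E)/p'$ is exact. Thus $p_E=p'$ is
exact.

For fixed $E$ and $N$, the exact functor
$F\mapsto F(X_E\ot N)\cong X_E\ot F(N)$ on $\cT$ now has the two exact
subfunctors $F\mapsto F(p_E(N))$ and $F\mapsto p_E(F(N))$. They agree on
$\cP$. By exactness they agree on finite sums, quotients and subobjects,
hence on $\cS$. This proves the remaining claims.
\end{proof}

We can now prove the duality on which the rest of the paper is based.

\begin{theorem}\label{duality}
\begin{enumerate}
\item Every object of $\cS'$ is a quotient of some $\eta(X)$.
\item For $F\in\cT$ the following are equivalent:
\begin{enumerate}
\item $F\in\cS$;
\item $F$ is $\cP$-generated;
\item $g_{F(N)}\,t^F_X=t^F_Y\,F(g_N)$ for all $N\in\cM$ and all morphisms
$g:\eta(X)\to\eta(Y)$ in $\cS'$.
\end{enumerate}
\item There is $F_0\in\cS$ such that every $F\in\cS$ is a quotient of
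$\al^-(Y)F_0$ for some $Y\in\cC$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $(W,s)\in\cS'$. Evaluating $s_{\Pi_N}:\Pi_NW\to W\Pi_N$ at $A$
gives isomorphisms $p_{W(A)}(N)\to W(p_A(N))$, natural in $N$. For
$F\in\cS$, the naturality and multiplicativity of $s$ give
\[ s_{\Pi_{F(N)}}\circ(\vartheta_{F,N}W)
=(W\vartheta_{F,N})\circ(s_F\Pi_N)\circ(Fs_{\Pi_N}) . \]
Evaluated at $A$, this says that our isomorphism commutes with the
half-braidings. Hence
\[ Wp_A\cong p_{W(A)}\subset\eta(X_{W(A)})\quad\text{in }\cS' . \]
As $p_A\neq0$, the object $W$ embeds into $Wp_Ap_A^*$. Moreover $p_A^*$
is a quotient of $\eta(X_A^*)$. So $W$ is a subquotient of
$\eta(X_{W(A)}\ot X_A^*)$, and Proposition \ref{key} applies.

2. Clearly (b) implies (a), and (a) implies (c) by the definition of
$\cS'$. Suppose that $F$ satisfies (c). By Proposition \ref{key}, $p_A$
is the image of a morphism $g:\eta(Y)\to\eta(X_A)$. Since $F$ is exact,
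(c) shows that $t^F_{X_A}$ maps $F(p_A(A))$ onto $p_A(F(A))$. These are
the values at $A$ of the subobjects $F\Pi_A\subset FR_A$ and
$\Pi_{F(A)}\subset R_{F(A)}$. Hence $F\Pi_A\cong\Pi_{F(A)}$ is
$\cP$-generated.

Condition (c) is stable under products and holds for $\Pi_A^*\in\cS$. We
may therefore replace $F$ by $F\Pi_A^*$ in this argument. Thus
$F\Pi_A^*\Pi_A$ is $\cP$-generated, and so is its quotient $F$.

3. Let $F\in\cS$ and choose an epimorphism $Y\ot A\to F(A)$. By Lemma
\ref{Pi}, $F\Pi_A\cong\Pi_{F(A)}$ is a quotient of
$\Pi_{Y\ot A}\cong\al^-(Y)\Pi_A$. Since $F$ is a quotient of
$F\Pi_A{}^*\Pi_A$, we can take $F_0=\Pi_A{}^*\Pi_A$.
\end{proof}

By part 1, every $(W,s)\in\cS'$ has $W\in\cT^+$, and every $s_F$ is a
morphism in $\cT$. Indeed, both properties hold for $\eta(X)$ and pass to
quotients. With the theorem at hand, the familiar argument for the Morita
invariance of the center (cf.\ \cite{S}, \cite[Sect.\ 7.16]{EGNO}) gives
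the following consequence.

\begin{corollary}\label{morita}
There is a braided equivalence $\cZ(\cS)\simeq\cZ(\cS')^\rev$.
\end{corollary}

\begin{proof}
Write $s^V$ for the half-braiding of $V\in\cS'$. Each $F\in\cS$ has the
half-braiding $(s^V_F)^{-1}:VF\to FV$ with respect to $\cS'$. Conversely,
let $F$ be a right exact endofunctor of $\cM$ with a half-braiding $v$
with respect to $\cS'$. Then $t^F_X=v_{\eta(X)}^{-1}$ makes $F$ an object
of $\cT$ satisfying (c), so $F\in\cS$. Moreover $v_V=(s^V_F)^{-1}$ holds
for $V=\eta(X)$, hence for all $V$ by part 1. The morphisms correspond as
well. So $\cS$ is in turn the commutant of $\cS'$.

Consequently $\cZ(\cS)$ and $\cZ(\cS')$ are both identified with the
category of right exact endofunctors $W$ carrying half-braidings $\sigma$
with respect to $\cS$ and $v$ with respect to $\cS'$ such that
\[ (v_VF)(V\sigma_F)(s^V_FW)=(Ws^V_F)(\sigma_FV)(Fv_V),
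\qquad F\in\cS,\ V\in\cS' . \]
This equation says that $v_V$ is a morphism in $\cS'$, and equally that
$\sigma_F$ is a morphism in $\cS$. The product is composition on both
sides. For two such objects, the braiding $W_1W_2\to W_2W_1$ of
$\cZ(\cS)$ is $s^{W_2}_{W_1}$, and its inverse is the braiding
$W_2W_1\to W_1W_2$ of $\cZ(\cS')$.
\end{proof}

\section{Quantum doubles of full induced systems}\label{secfull}

We now take $\cS=\cT^\al$ and put
\[ \hC=(\cT^\al)' . \]
By the remark after Theorem \ref{duality}, $\hC$ is a full subcategory of
$\cZ(\cT^\al)$. It is therefore braided, and $\eta:\cC\to\hC$ is a
braided functor because $t^{\al^+(X)}_Y=c_{X,Y}\ot1$. Let
$\varepsilon:\al^+(B)\to\one$ correspond under (\ref{homal}) to the
inclusion $B\subset B^+$. The next lemma is the analogue of
\cite[Lemma 3.5]{BEK}.

\begin{lemma}\label{homs}
The map $\varepsilon$ is an algebra morphism $\eta(B)\to\one$ in $\hC$,
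and $f\mapsto(1\ot\varepsilon)\eta(f)$ is a bijection
$\Hom(X,Y\ot B)\to\Hom_{\hC}(\eta(X),\eta(Y))$.
\end{lemma}

\begin{proof}
By rigidity we may assume $Y=\one$. A natural transformation
$g:\eta(X)\to\one$ commutes with the half-braidings for all of $\cT^\al$
as soon as it does so for all $\al^\pm(V)$, $V\in\cC$. The condition for
the $\al^-(V)$ is
\[ g_{V\ot N}=(1_V\ot g_N)(c_{X,V}\ot1) . \]
It says that $g$ is a morphism in $\cT$, so $g$ comes from some
$f:X\to B^+$ by (\ref{homal}). The condition for $\al^+(V)$ then reads
\[ (1_V\ot g_N)(c_{X,V}c_{V,X}\ot1)=1_V\ot g_N . \]
Taking $N=A$ and composing with the unit of $A$ gives
$(1\ot f)c_{X,V}c_{V,X}=1\ot f$. This holds for all $V$ exactly when the
image of $f$ is transparent. Conversely it implies the condition for
every $N$, since $g_N$ factors through $f\ot1_N$. Thus the morphisms in
$\hC$ correspond to the maps $f:X\to B$. Multiplicativity of
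$\varepsilon$ is checked at $A$, where it is the associativity of $\mu$.
\end{proof}

This is all we need for the main result of the section.

\begin{theorem}\label{full}
An object $F\in\cT$ belongs to $\cT^\al$ if and only if $B$ acts
centrally on the bimodule $F(A)$, that is, the left action on
$B\ot F(A)$ equals $\rho_{F(A)}c_{B,F(A)}$. In that case $F$ is a
quotient of some $\al^+(X)\al^-(Y)$. In particular, $\cT^\al=\cT$ if and
only if $B=\one$. Moreover, there is a braided equivalence
\[ \cZ(\cT^\al)\simeq\cZ(\hC) . \]
\end{theorem}

\begin{proof}
Condition (c) of Theorem \ref{duality} is automatic for morphisms
$\eta(f)$, and $t^F$ is multiplicative. By Lemma \ref{homs}, (c)
therefore reduces to $\varepsilon_{F(N)}t^F_B=F(\varepsilon_N)$. Both
sides are morphisms in $\cT$, so it suffices to take $N=A$. There
$F(\varepsilon_A)(t^F_B)^{-1}$ is the left action of $B$, while
$\varepsilon_{F(A)}=\rho_{F(A)}c_{B,F(A)}$. This proves the first two
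claims.

If $B=\one$ the condition is empty. If it holds for the bimodule
$A\ot A$, then the embeddings of $B$ into $A\ot\one$ and $\one\ot A$
coincide in $A\ot A$, which forces $B=\one$.

Finally, Corollary \ref{morita} gives
$\cZ(\cT^\al)\simeq\cZ(\hC)^\rev$. The right-hand side is the center of
$\hC$ with the opposite product, and the braiding of $\hC$ identifies the
two products.
\end{proof}

For finite semisimple systems, the equality $\cT^\al=\cT$ in the
non-degenerate case is due to \cite[Thm.\ 5.10]{BEK1} and
\cite[Prop.\ 4.7]{FFRS2}, and the size of $\cT^\al$ in the degenerate
case was found in \cite{BE4}.

Each object of $\hC$ is the cokernel of a morphism $\eta(X)\to\eta(Y)$,
by Theorem \ref{duality}. With Lemma \ref{homs} this shows that
\emph{$\eta:\cC\to\hC$ is an equivalence if and only if $B=\one$}. For
other $B$ we have the following description, which for finite $\cC$ and
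commutative $A$ corresponds to \cite[Thm.\ 1.1(1)]{SY1}.

\begin{proposition}\label{orb}
If $B$ has no ideals other than $0$ and $B$, then $\hC\simeq\cC_B$ as
braided tensor categories, and $\eta$ becomes the free module functor.
This hypothesis holds if $\cZ_2(\cC)$ is finite or admits a symmetric
tensor functor to super vector spaces.
\end{proposition}

\begin{proof}
Extension of scalars along $\varepsilon$ gives a right exact braided
monoidal functor
\[ \Phi:\cC_B\to\hC,\qquad \Phi(N)=\eta(N)\ot_{\eta(B)}\one . \]
It sends $X\ot B$ to $\eta(X)$, and by Lemma \ref{homs} it is bijective
on morphisms between free modules.

We show that $\Phi$ is exact. Let $N\subset X\ot B$ be a submodule and
$\pi:X_1\ot B\to N$ an epimorphism. By Proposition \ref{key}, the kernel
of the induced map $\eta(X_1)\to\eta(X)$ is the image of $\Phi(h)$ for
some $h:Y\ot B\to X_1\ot B$. Faithfulness on free modules gives
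$\pi h=0$. So the epimorphism $\Phi(\pi)$ annihilates this kernel, and
$\Phi(N)\to\eta(X)$ is a monomorphism. An arbitrary inclusion of modules
has the form $N_1/N_0\subset(X\ot B)/N_0$, and is then preserved by right
exactness.

Suppose that $\Phi(N)=0$. The action on $N$ gives a module map
$B\to{}^*N\ot N$ whose target is annihilated by $\Phi$. Its kernel is an
ideal $J$ with $\Phi(J)=\Phi(B)\neq0$. Hence $J=B$ and $N=0$. So $\Phi$
is faithful and reflects isomorphisms.

Every subobject of $\Phi(N)$ comes from a submodule of $N$. For free $N$
this follows from Proposition \ref{key} and exactness, and in general one
passes to a free module mapping onto $N$. Applied to graphs of morphisms,
this shows that $\Phi$ is full. Together with Theorem \ref{duality} it
shows that $\Phi$ is essentially surjective.

For the last claim let $J\neq0$ be an ideal of $B$. Then $\varepsilon$ is
non-zero on $\eta(J)$ by Lemma \ref{homs}, so it maps $\eta(J)$ onto
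$\one$. Being multiplicative, it maps every $\eta(J^n)$ onto $\one$. Thus
$J$ is not nilpotent. An algebra without non-zero nilpotent ideals in a
finite tensor category is a product of simple algebras
\cite[Thm.\ 7.1]{CST}. As $\Hom(\one,B)=k$, this settles the case of
finite $\cZ_2(\cC)$.

In the other case, the powers of $J$ stabilize at an ideal
$J_0=J_0^2\neq0$. An idempotent ideal of a finite-dimensional
supercommutative algebra has a unit element. So the fibre product of the
mate $J_0\to J_0\ot J_0^*$ of the multiplication with the coevaluation
$\one\to J_0\ot J_0^*$ projects isomorphically onto $\one$, as we may
check in super vector spaces. This yields a non-zero morphism
$\one\to J_0$. Since $\Hom(\one,B)=k$, the ideal $J$ contains the unit of
$B$.
\end{proof}

\section{Quantum doubles of chiral systems}\label{secchiral}

We treat $\cT^+$; the results for $\cT^-$ follow by reversing the
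braiding of $\cC$. We begin with the relative braiding, which for
subfactors was constructed in \cite{BE3}.

\begin{lemma}\label{rel}
Every object of $\cT^\pm$ is a quotient of some $\al^\pm(X)$. The functor
$(\cT^-)'\to\cT$ is an equivalence onto $\cT^+$. Consequently there are
isomorphisms
\[ e_{F,U}:FU\to UF,\qquad F\in\cT^-,\ U\in\cT^+, \]
in $\cT$, natural and multiplicative in both variables, with
$e_{F,\al^+(X)}=t^F_X$ and $e_{\al^-(Y),U}=(t^U_Y)^{-1}$.
\end{lemma}

\begin{proof}
The first claim for $\cT^-$ is part 2 of Theorem \ref{duality} with
$\cS=\cT^-$. For $\cT^+$ we reverse the braiding.

A morphism in $\cT$ between objects of $(\cT^-)'$ commutes with the
half-braidings for all $\al^-(Y)$, hence for all of $\cT^-$. So the
functor is fully faithful, and we have seen that it lands in $\cT^+$.
Every $U\in\cT^+$ is the cokernel of a morphism $\al^+(X)\to\al^+(Y)$,
and so it lies in the image. Thus $U$ has a unique half-braiding $s^U$
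with respect to $\cT^-$ which induces $t^U$. We put $e_{F,U}=s^U_F$.
\end{proof}

In particular $e$ is a braiding on $\cT^0$. We obtain a fully faithful
braided functor
\[ \zeta:(\cT^0)^\rev\to\cZ(\cT^+),\qquad \zeta(F)=(F,\,e_{F,-}^{-1}) . \]
Restricting half-braidings from $\cT^\al$ to $\cT^+$ gives a second
braided functor $\hC\to\cZ(\cT^+)$, and we again write $\eta(X)$ for the
image of $\eta(X)$. Our main result compares the two.

\begin{theorem}\label{chiral}
The functor $\hC\to\cZ(\cT^+)$ is fully faithful. Its essential image and
that of $\zeta$ are each other's centralizers in $\cZ(\cT^+)$. In
particular, every object which centralizes the ambichiral system is a
quotient of some $\eta(X)$.
\end{theorem}

\begin{proof}
A morphism in $\cZ(\cT^+)$ between objects of $\hC$ commutes with the
half-braidings for $\cT^+$. Being a morphism in $\cT$, it also commutes
with those for $\cT^-$, hence with those for $\cT^\al$. This gives full
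faithfulness.

By Theorem \ref{duality}, an object $(W,\sigma)\in\cZ(\cT^+)$ centralizes
$\hC$ if and only if it centralizes all $\eta(X)$. This means
\[ \sigma_{\al^+(X)}=(t^W_X)^{-1},\qquad X\in\cC , \]
which holds for the objects $\zeta(F)$. Conversely, it implies that $t^W$
is natural with respect to all morphisms $\al^+(X)\to\al^+(Y)$ in $\cT$.
Then $W\in\cT^-$ by Theorem \ref{duality} for $\cS=\cT^-$, so
$W\in\cT^0$. The equality $\sigma_U=e_{W,U}^{-1}$ holds for
$U=\al^+(X)$, hence for all $U\in\cT^+$. Thus $(W,\sigma)=\zeta(W)$.

It remains to show that an object $(W,\sigma)$ which centralizes
$\zeta(\cT^0)$ comes from $\hC$. The hypothesis is
\begin{equation}\label{agree}
\sigma_F=e_{F,W},\qquad F\in\cT^0 .
\end{equation}
We shall glue $\sigma$ and $e_{-,W}$ to a half-braiding with respect to
$\cT^\al$.

Consider words $w$ whose letters are objects of $\cT^+$ marked $+$ or
objects of $\cT^-$ marked $-$. Let $|w|\in\cT^\al$ be the product of the
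letters. Define $s_w:|w|W\to W|w|$ by moving $W$ past the letters in
turn, using $\sigma$ for the letters marked $+$ and $e_{-,W}$ for those
marked $-$. Call a morphism $f:|w|\to|w'|$ in $\cT$ \emph{admissible} if
$(Wf)s_w=s_{w'}(fW)$. Admissible morphisms are closed under composition,
products and inverses. We claim that all morphisms are admissible, and
prove this in four steps.

\begin{enumerate}
\item Morphisms between words all of whose letters carry one and the same
mark are admissible, because $\sigma$ and $e_{-,W}$ are half-braidings.
This includes evaluations and coevaluations.
\item Let $U\in\cT^+$ and $F\in\cT^-$ be marked $+$ and $-$. Any morphism
$U\to F$ factors through its image, which lies in $\cT^0$. By
(\ref{agree}) we may change the mark of the image. So the morphism is
admissible.
\item Let $U,U'\in\cT^+$ and $F,F'\in\cT^-$. A morphism $UF\to U'F'$ has
a mate $U'^*U\to F'F^*$, which is admissible by steps 1 and 2. The
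morphism is recovered from its mate by an evaluation and a coevaluation,
so it is admissible too.
\item Admissibility of $e_{F,U}:FU\to UF$ is the equation
\[ e_{F,WU}\,(F\sigma_U)=(\sigma_UF)\,e_{F,UW} . \]
This is the naturality of $e_{F,-}$ with respect to $\sigma_U$.
\end{enumerate}

By steps 1 and 4, every word is admissibly isomorphic to a word $UF$. The
claim now follows from step 3.

So $s_w$ depends only on $|w|$. It is natural and multiplicative on the
full subcategory of $\cT^\al$ formed by the objects $|w|$. By Theorem
\ref{full}, every object of $\cT^\al$ is a quotient of such an object.
Hence $s$ extends uniquely to a natural isomorphism $s_F:FW\to WF$ on
$\cT^\al$, and the extension is multiplicative by uniqueness. As
$s_{\al^-(Y)}=(t^W_Y)^{-1}$, the pair $(W,s)$ is an object of $\hC$ which
restricts to $(W,\sigma)$.
\end{proof}

The intersection of two mutual centralizers is the M\"uger center of
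each. Also, a $B$-module is transparent in $\cC_B$ exactly when it is
transparent in $\cC$, as one sees by testing against free modules. This
extends \cite[Thm.\ 1.1(3)]{SY1} to infinite categories and
non-commutative algebras, as follows.

\begin{corollary}\label{muger}
We have $\cZ_2(\cT^0)\simeq\cZ_2(\hC)$, and this is $\cZ_2(\cC)_B$ if $B$
is simple. If $\cC$ is non-degenerate, then so is $\cT^0$.
\end{corollary}

Suppose now that $A$ is commutative. Then $B^+=A$, so $B$ is the largest
transparent subobject of $A$. The systems $\cT^+$ and $\cT^-$ consist of
the bimodules $N$ whose left action is $\rho_Nc_{N,A}^{-1}$ and
$\rho_Nc_{A,N}$, respectively. Thus $F\mapsto F(A)$ identifies $\cT^+$
with $\cC_A$ and $\cT^0$ with $\cC_A^\loc$, and $\eta(X)$ becomes the
free module $X\ot A$ with the half-braiding given by $c$. The centralizer
of $\zeta(\cT^0)$ is the relative center $\cZ_{\cC_A^\loc}(\cC_A)$ of
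\cite{CLR,CL}, and $\eta$ is their Schauenburg functor. (Conventions may
differ by a reversal of the braiding, which does not affect our
hypotheses.) Theorem \ref{chiral} therefore contains the following
statement.

\begin{corollary}\label{schau}
Let $A$ be a commutative algebra in a braided tensor category $\cC$, with
$\Hom(\one,A)=k$ and $\cC_A$ rigid. Then
$\cZ_{\cC_A^\loc}(\cC_A)\simeq\hC$. The Schauenburg functor
\[ \cC\to\cZ_{\cC_A^\loc}(\cC_A) \]
is a braided equivalence if and only if $\one$ is the largest transparent
subobject of $A$. In particular, it is an equivalence whenever $\cC$ is
non-degenerate.
\end{corollary}

We return to a general algebra $A$. No finiteness of $\cT^+$ relative to
$\cT^0$ has been assumed, but it turns out to hold automatically.

\begin{theorem}\label{finite}
There is $X_0\in\cC$ such that every object of $\cT^+$ is a quotient of
$F\al^+(X_0)$ for some $F\in\cT^0$. The category $\cC$ has finitely many
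simple objects if and only if $\cT^0$ has, and $\cC$ is a finite tensor
category if and only if $\cT^0$ is.
\end{theorem}

\begin{proof}
Take $F_0$ as in Theorem \ref{duality} for $\cS=\cT^\al$, and write it as
a quotient of $\al^-(Y_0)\al^+(X_0)$. For every $U\in\cT^+$ there is then
an epimorphism $\al^-(Y)\al^+(X_0)\to U$ for some $Y$. The image $F$ of
its mate $\al^-(Y)\to U\al^+(X_0)^*$ lies in both $\cT^-$ and $\cT^+$.
The epimorphism factors through $F\al^+(X_0)$, which proves the first
claim.

Any $X\in\cC$ embeds into $\al^+(X)(A)$, so it is a subquotient of
$F(X_0\ot A)$ for some $F\in\cT^0$. If $\cT^0$ has only finitely many
simple objects $F_i$, then each simple object of $\cC$ is a composition
factor of one of the $F_i(X_0\ot A)$. If $\cT^0$ is finite, with
projective generator $P$, then each object of $\cC$ is a subquotient of a
finite sum of copies of $P(X_0\ot A)$. A locally finite abelian category
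containing such an object is finite \cite[Prop.\ 2.14]{De}.

Conversely, every bimodule is a quotient of some $A\ot X\ot A$, and $X$
can be taken simple if the bimodule is simple. So both finiteness
properties pass from $\cC$ to $\cT$, and from there to the tensor
subcategory $\cT^0$.
\end{proof}

\section{Examples}\label{ex}

\begin{example}
Let $\cC$ be a finite unitarily braided system and $A$ the Q-system of a
subfactor. By (\ref{homal}), $B$ is the sum of the degenerate sectors
$\rho$ with multiplicities $Z_{\rho,0}=\langle\al^+_\rho,\mathrm{id}\rangle$.
A non-degenerate fusion subcategory of a braided fusion category splits
off, with its centralizer as the other factor \cite[Thm.\ 3.13]{DGNO}. So
if $\cC_B$ is non-degenerate, Theorems \ref{full} and \ref{chiral} give
\[ \cZ(\cT^\al)\simeq\cC_B\boxtimes\cC_B^\rev,\qquad
\cZ(\cT^+)\simeq\cC_B\boxtimes(\cT^0)^\rev . \]
For $B=\one$ these are \cite[Cors.\ 3.10 and 4.8]{BEK}. For the even part
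of $SU(2)_{28}$ and the $\mathrm{E}_8$ algebra we have
$B=\lambda_0\oplus\lambda_{28}$. Then $\cC_B$ has nine simple objects and
$\cT^0$ has two, which accounts for the eighteen sectors in
\cite[Example 5.2]{BEK}.
\end{example}

\begin{example}
Let $N\subset M$ be a type III subfactor of finite index whose dual
canonical endomorphism lies in a unitarily braided system $\cC$, now
allowed to be infinite. The M\"uger center has a symmetric tensor functor
to super vector spaces by \cite{DR}, so $\hC\simeq\cC_B$ with $B$ as in
the previous example. By Theorem \ref{full}, the two inductions generate
all the $M$-$M$ sectors arising from $\cC$ if and only if $Z_{\rho,0}=0$
for every non-trivial degenerate $\rho$. By Theorem \ref{finite}, if the
ambichiral system is finite, then $\cC$ is finite and $N\subset M$ has
finite depth.
\end{example}

\begin{example}
The product formulae (\ref{old}) fail for infinite systems, even for
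$A=\one$. Let $\cC$ be the category of finite-dimensional
$\mathbb{Z}$-graded vector spaces with $c_{m,n}=q^{mn}$, where $q$ is not
a root of unity. This braiding is non-degenerate. Every $z\in k^\times$
defines a half-braiding $n\mapsto z^n$ on the unit object. Only those
with $z\in q^{2\mathbb{Z}}$ lie in $\cC\boxtimes\cC^\rev$.
\end{example}

\begin{example}
Although $\cC$ may be infinite, it is essential that $A$ is an object of
$\cC$, and so has finite length. Let $\cC$ be the non-degenerate category
of finite-dimensional $\mathbb{R}$-graded complex vector spaces with
$c_{x,y}=\mathrm{e}^{\pi\mathrm{i}xy}$. Let $A$ be the group algebra of
$2\mathbb{Z}$, a commutative algebra of infinite length. Its finitely
generated modules form a pointed category with group
$\mathbb{R}/2\mathbb{Z}$. The local ones correspond to the finite
subgroup $\frac12\mathbb{Z}/2\mathbb{Z}$, so the conclusion of Theorem
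\ref{finite} fails. Every character of $\mathbb{R}/\frac12\mathbb{Z}$
defines a half-braiding on $A$ which centralizes the local modules. Only
continuous characters arise from the Schauenburg functor, so the
conclusion of Corollary \ref{schau} fails as well.
\end{example}

\end{document}
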